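\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sC}{\mathscr C}
\newcommand{\sN}{\mathscr N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\title[Cohomology of superelliptic Lie algebras]{Cohomology of superelliptic Lie algebras and of vector fields on singular varieties}
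\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Superelliptic Lie algebras, Krichever--Novikov algebras, central extensions, Gelfand--Fuchs cohomology, Noetherian modules}

\begin{document}

\begin{abstract}
Let $m\ge2$ and $0\ne P(t)\in\C[t]$. The superelliptic Lie algebras $\mathcal R_m(P)$ and $\mathcal S_m(P)$ consist of the vector fields on the curve $u^m=P(t)$, with and without $t$ inverted. Cox, Guo, Lu and Zhao found their central extensions when they are simple. We compute their whole cohomology rings, with no condition on the roots of $P$. This follows from a formula valid for every reduced affine curve. In any dimension, for affine varieties with isolated singularities (more generally, with finitely many leaves), we prove that every subalgebra of finite codimension in the Lie algebra of vector fields has finite-dimensional homology in each degree, and that tensor products of its natural modules are Noetherian. The smooth case is a conjecture of Feigin, Kanel-Belov and Khoroshkin.
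\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$, unadorned tensor products are over $\C$, and $\fS_r$ is the symmetric group. For a Lie algebra $\g$ we write $H^*(\g)$ for the cohomology of the complex $C^*(\g)$ of all cochains with trivial coefficients. No continuity is imposed on them. Homology of a curve means singular homology with complex coefficients.

Vector fields on a smooth affine curve form a Lie algebra of Krichever--Novikov type, the Witt algebra being the case of the punctured line. Cox, Guo, Lu and Zhao \cite{CGLZ} considered the rings
$$R_m(P)=\C[t^{\pm1},u]/\langle u^m-P(t)\rangle,\qquad S_m(P)=\C[t,u]/\langle u^m-P(t)\rangle$$
and the \emph{superelliptic Lie algebras} $\mathcal R_m(P)=\Der(R_m(P))$ and $\mathcal S_m(P)=\Der(S_m(P))$. They decided which of these are simple. For the simple ones they used a theorem of Skryabin \cite{Sk} to find the universal central extension. Its center has dimension $1+n(m-1)$, respectively $(n-1)(m-1)$, where $n$ counts the nonzero roots, respectively all roots, of $P$.

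Since then Hennion and Kapranov \cite{HK} have computed $H^*(\Der(A))$ for every smooth affine algebra $A$, and shown that it is finite-dimensional in each degree. Their theorem covers neither singular varieties nor proper subalgebras. Both arise as soon as $P$ has a multiple root, since the vector fields on a singular curve form a subalgebra of finite codimension in those on its normalization.

For subalgebras $\g$ of finite codimension in the polynomial vector fields on affine space, Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that tensor products of modules of tensor fields are Noetherian $\g$-modules, and deduced Gelfand's finiteness conjecture. They also treated the Witt algebra; see \cite{SST,Do} for related work. At the end of their introduction they conjecture that, on every smooth affine variety and for every $\g$ of finite codimension, these tensor products are Noetherian and all $H_p(\g)$ are finite-dimensional.

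In Sections 2 and 3 we prove this conjecture, and we do so without assuming smoothness (Theorem \ref{tensor} and Corollary \ref{finite}). Our hypothesis is that the Lie algebra is \emph{holonomic}, an algebraic form of having finitely many leaves. It holds for all reduced curves, all varieties with isolated singularities, and all varieties with finitely many orbits under an algebraic group. Example 1 shows that it cannot be omitted, even for surfaces.

In Section 4 we compute the cohomology in dimension one. If $\g$ has finite codimension in the vector fields on a smooth affine curve $C$, and $D$ is its set of common zeros, then Theorem \ref{curve} states that
$$H^*(\g)\simeq H_c^*(\g)\otimes\Sym H_1(C,D)\otimes\Lambda H_0(C,D).$$
Here $H_1(C,D)$ and $H_0(C,D)$ are placed in degrees $2$ and $3$, and $H^*_c(\g)$ depends only on jets at $D$. The case $D=\emptyset$ is contained in \cite{HK}. Splittings of this kind into a local and a global part were found by Kawazumi \cite{Ka} for the continuous cohomology of holomorphic vector fields; see also \cite{FF,RF} for earlier work on the line. Our formula applies to every reduced affine curve and, by a theorem of Buzaglo and Ingalls \cite{BI}, to every infinite-dimensional subalgebra of a Krichever--Novikov algebra.

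We do not evaluate the local factor for arbitrary singularities, but in Section 5 we do so for superelliptic ones. This gives the rings $H^*(\mathcal R_m(P))$ and $H^*(\mathcal S_m(P))$ for all $P\ne0$ (Theorem \ref{super}), and so all central extensions (Corollary \ref{central}). For instance, if $m\ge3$ and $P$ has $n$ distinct nonzero roots, $s\ge1$ of them multiple, then
$$\sum_p\dim H^p(\mathcal R_m(P))\,q^p=\frac{(1+q)^s}{(1-q^2)^{n(m-1)+s}}.$$

\section{Noetherian modules over Lie algebras of derivations}

We begin with two standard facts. Let $B$ be a finitely generated commutative algebra. A linear map $\delta\colon M\to M'$ of $B$-modules is a \emph{differential operator} of order $\le c$ if all its $(c+1)$-fold commutators with elements of $B$ vanish. Composites and tensor products of differential operators are differential operators, and the bounds on the orders add. For every ideal $\fb$ we have
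\begin{equation}\label{cont}
\delta(\fb^{k+c}M)\subset\fb^kM'.
\end{equation}
If $M$ is finitely generated, and ideals $\fb_1,\dots,\fb_s$ and $k$ are given, the Artin--Rees lemma yields
\begin{equation}\label{AR}
\fb_1^NM\cap\dots\cap\fb_s^NM\subset(\fb_1\cdots\fb_s)^kM\qquad(N\gg0).
\end{equation}

Let $A$ be a finitely generated commutative algebra and $X=\Spec A$. Let $L\subset\Der(A)$ be a Lie subalgebra and an $A$-submodule. For $d\ge1$ let $\ii_d$ be the ideal generated by the $d\times d$ determinants $\det(\xi_i(f_j))$ with $\xi_i\in L$, $f_j\in A$. It is $L$-stable by the Leibniz rule. Its zero set $V(\ii_d)$ consists of the points $x$ where the space $L(x)\subset T_xX$ of values of $L$ has dimension $<d$. In analogy with \cite{KS}, we call $L$ \emph{holonomic} if
$$\dim V(\ii_d)<d\quad\text{for all }d\ge1.$$
This holds if $X$ is a finite union of locally closed sets $Y$ with $\dim L(x)\ge\dim Y$ for $x\in Y$. Thus $\Der(A)$ is holonomic if $X$ is smooth outside a finite set, or if an algebraic group acts on $X$ with finitely many orbits. If $L$ is holonomic and $\fa\subset A$ is an ideal of finite codimension, then $\fa L$ is holonomic. \emph{In Sections 2 and 3, $L$ is holonomic.}

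The first lemma uses a computation of a kind that goes back to \cite{Am,Gr}.

\begin{lemma}\label{ideal}
If $\g\subset L$ is a Lie subalgebra of finite codimension, then the ideal $\fa=\{f\in A\mid fL\subset\g\}$ has finite codimension.
\end{lemma}

\begin{proof}
The kernel $\g_1$ of $\g\to\End(L/\g)$ has finite codimension $c$ in $L$. Suppose that $\xi,f\xi\in\g_1$. For all $\eta\in L$,
$$[\xi,f\eta]-[f\xi,\eta]=\xi(f)\eta+\eta(f)\xi\in\g .$$
Taking $\eta\in A\xi$ gives $A\xi(f)\xi\subset\g$. Taking $\eta\in\xi(f)L$ then gives $\xi(f)^2\in\fa$.

Assume that $V(\fa)$ is infinite. As $V(\ii_1)$ is finite, $V(\fa)$ contains $2c+1$ points $x_i$ with $L(x_i)\ne0$. The map $L\to\bigoplus L(x_i)$ is onto, so some $\xi\in\g_1$ is nonzero at $c+1$ of these points. Evaluating $\xi(f)$ there gives a surjection $A\to\C^{c+1}$. It cannot vanish on $\{f\mid f\xi\in\g_1\}$, which has codimension $\le c$. This contradicts $\xi(f)^2\in\fa$.
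\end{proof}

Let $\sC$ be the class of finitely generated $A$-modules $M$ with an $L$-module structure such that $\xi(fv)=\xi(f)v+f(\xi v)$ and such that the action $L\otimes M\to M$ is a differential operator over $A\otimes A$. Here $A\otimes A$ acts on $M$ through $A$. The class contains $A$, the adjoint module $L$ and, for smooth $X$, all modules of tensor fields. It is closed under $L$-stable $A$-submodules and the corresponding quotients. We write $d(M)$ for the dimension of the support of $M$.

Let $\fd\subset A\otimes A$ be the ideal of the diagonal, which is $L$-stable. For $M,M'\in\sC$ put
$$M\boxtimes_kM'=(M\otimes M')/\fd^k(M\otimes M'),$$
with $A$ acting on the first factor. The identity map of this space is a differential operator between its two $A$-module structures. Hence both summands of the action of $L$ are differential operators, and $M\boxtimes_kM'\in\sC$. Its support lies in those of $M$ and $M'$. For $k=1$ it is $M\otimes_AM'$.

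Given $M\in\sC$, fix $N$ larger than the order of the action. Consider the module of jets $J(M)=A\boxtimes_NM$ and the $L$-linear differential operator $j\colon M\to J(M)$, $v\mapsto1\otimes v$. Let $S\subset M$ be an $L$-submodule, not necessarily stable under $A$. We attach to it two modules in $\sC$:
$$J(S)=A\,j(S)\subset J(M),\qquad T(S)=L\otimes_AJ(S).$$
By \eqref{cont} the action factors through $L\boxtimes_NM=T(M)$. So there is an $L$-linear differential operator
\begin{equation}\label{alpha}
\alpha\colon T(S)\to M,\qquad\alpha(\xi\otimes j(v))=\xi v,\qquad\text{with image }LS.
\end{equation}

The next proof uses the induced $\cD$-modules of M.~Saito \cite{MS}. The principle that finitely many leaves give a holonomic $\cD$-module was applied to coinvariants of functions by Etingof and Schedler \cite{ES}.

\begin{lemma}\label{coinv}
If $S$ is an $L$-submodule of $M\in\sC$, then $\dim S/LS<\infty$.
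\end{lemma}

\begin{proof}
Put $M^0=M$ and $S^0=S$. Recursively, let $M^{i+1}=J(M^i)/J(S^i)$, let $\beta^i\colon M^i\to M^{i+1}$ be induced by $j$, and let $S^{i+1}=\beta^i(M^i)$. Since $\beta^i(S^i)=0$, we get a complex of differential operators
$$M^\bullet\colon\quad T(S)\xrightarrow{\ \alpha\ }M^0\xrightarrow{\ \beta^0\ }M^1\xrightarrow{\ \beta^1\ }\cdots,\qquad S/LS\subset H^0(M^\bullet).$$

Write $A$ as a quotient of $O=\C[x_1,\dots,x_n]$, and let $\cD$ be the Weyl algebra of $O$. For a finitely generated $O$-module $F$, let $F_\cD=F\otimes_O\cD$ be the right $\cD$-module of differential operators $O\to F$. Differential operators $F\to F'$ act on these by composition. The functor $F\mapsto F_\cD$ is exact on $O$-linear maps, and evaluation at $1$ identifies $F_\cD\otimes^{\mathbf L}_\cD O$ with $F$.

\smallskip
{\bf Claim 1.} {\it If $i\ge0$, $\theta\in M^i_\cD$ is a cocycle and $\xi\in L$, then $\xi\circ\theta$ is a coboundary.}

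The operator $j\theta$ takes values in $J(S^i)$, and $\xi\circ\theta=\alpha(\xi\otimes j\theta)$. This settles $i=0$. For $i>0$ and $N'\gg0$, the map $1\otimes\beta^{i-1}$ induces, by \eqref{cont}, an $A$-linear surjection $A\boxtimes_{N'}M^{i-1}\to J(S^i)$. Lift $j\theta$ to $\theta'\in(A\boxtimes_{N'}M^{i-1})_\cD$. As $\beta^{i-1}$ is $L$-linear, $\xi\circ\theta=\beta^{i-1}\alpha(\xi\otimes\theta')$.

\smallskip
{\bf Claim 2.} {\it The $\cD$-module $H^i(M^\bullet_\cD)$ is holonomic for $i\ge0$.}

Filter $M^i_\cD$ by order, so that $\gr M^i_\cD=M^i[p_1,\dots,p_n]$. Composition with $\xi$ raises the order by at most one, and induces multiplication by $\sum_k\xi(x_k)p_k$. By Claim 1 this element kills $\gr H^i(M^\bullet_\cD)$ for the induced good filtration. So the characteristic variety lies in
$$\{(x,p)\in X\times\C^n\mid p\perp L(x)\}.$$
The part of this set where $\dim L(x)=d$ has dimension at most $d+(n-d)=n$, because $L$ is holonomic. This proves Claim 2.

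\smallskip
By Bernstein's theorem, $\Tor^\cD_k(H,O)$ is finite-dimensional for every holonomic right $\cD$-module $H$ (direct image to a point; see \cite[\S3.2]{HTT}). It vanishes for $k>n$ and all $H$. The spectral sequence $\Tor^\cD_k(H^i(M^\bullet_\cD),O)\Rightarrow H^{i-k}(M^\bullet)$ involves only $0\le i=k\le n$ in total degree zero. Hence $\dim H^0(M^\bullet)<\infty$.
\end{proof}

\begin{theorem}\label{one}
Every $M\in\sC$ is a Noetherian $L$-module.
\end{theorem}

\begin{proof}
Let $S$ be an $L$-submodule. Choose $v_1,\dots,v_k\in S$ such that the $j(v_i)$ generate $J(S)$ over $A$. Then $LS=\sum Lv_i$ by \eqref{alpha}. By Lemma \ref{coinv}, $S$ is finitely generated.
\end{proof}

\section{Tensor products and finiteness of homology}

Let $U$ be the enveloping algebra of $L$. In this section, submodules and subquotients are those of $L$-modules. For $d\ge0$ let $\sN_d$ be the smallest class of $L$-modules which is closed under subquotients and extensions and contains the trivial module $\C$ and all $M\in\sC$ with $d(M)\le d$. Its members are Noetherian by Theorem \ref{one}.

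Let $d\ge1$, and let $S$ be a nonzero subquotient of some $M\in\sC$ with $d(M)\le d$. We call $S$ \emph{$d$-critical} if $S'\notin\sN_{d-1}$ and $S/S'\in\sN_{d-1}$ for every nonzero submodule $S'$. Then $S$ is simple in the Serre quotient $\sN_d/\sN_{d-1}$. Its nonzero submodules are $d$-critical, and any two of them have nonzero intersection.

\begin{lemma}\label{critical}
Let $d\ge1$.
\begin{itemize}
\item[(a).] Every $M\in\sC$ with $d(M)\le d$ has a finite filtration whose factors are $d$-critical or lie in $\sN_{d-1}$.
\item[(b).] The endomorphisms of a $d$-critical module in $\sN_d/\sN_{d-1}$ are scalars.
\end{itemize}
\end{lemma}

\begin{proof}
(a). For a submodule $S\subset M$, let $\lambda(S)$ be the sum of the lengths of $J(S)$ at the $d$-dimensional components of the support of $M$. Suppose that $S''\subset S'$ and $\lambda(S'')=\lambda(S')$. Then $F=J(S')/J(S'')$ has $d(F)<d$, and $LS'/LS''$ is a quotient of $L\otimes_AF$. With Lemma \ref{coinv} this gives $S'/S''\in\sN_{d-1}$.

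So a filtration of $M$ has at most $\lambda(M)$ factors outside $\sN_{d-1}$. Take a finite filtration with as many such factors as possible. Each of them has a largest submodule in $\sN_{d-1}$, by Theorem \ref{one}, and the quotient by it is $d$-critical.

(b). Let $S=M'/M''$ be $d$-critical, with $M''\subset M'\subset M$. We may replace $S$ by a nonzero submodule. So assume that $\lambda(M_1)=\lambda(M')$ whenever $M''\subsetneq M_1\subset M'$. Let $S^{(k)}$ be the image of $L\otimes_A\ii_d^kJ(M')$ in $S$ under $\alpha$. Since $\dim V(\ii_d)<d$, Lemma \ref{coinv} gives $S/S^{(k)}\in\sN_{d-1}$. In particular $S^{(k)}\ne0$.

Every nonzero submodule $M_1/M''$ contains some $S^{(k)}$. Indeed, $F=J(M')/J(M_1)$ has $d(F)<d$. The annihilator of $F$ is $L$-stable, and so are its minimal primes. Thus $L$ is tangent to each component of the support of $F$, and $\ii_d$ vanishes there. Hence $\ii_d^kJ(M')\subset J(M_1)$ for some $k$.

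The endomorphism algebra is therefore $\varinjlim_k\Hom_L(S^{(k)},S)$. It has at most countable dimension, since each $S^{(k)}$ is finitely generated. We conclude by Dixmier's argument: a complex division algebra of at most countable dimension is $\C$.
\end{proof}

\begin{lemma}\label{density}
Let $S$ be $d$-critical, $V\subset S$ a finite-dimensional subspace, and $\ell\in S^*$. Let $y_1,\dots,y_q$ be vectors in modules each of which either lies in $\sN_{d-1}$, or is $d$-critical and not isomorphic to $S$ in $\sN_d/\sN_{d-1}$. Then there is a nonzero submodule $S'\subset S$ such that for each $w\in S'$ some $u\in U$ satisfies
$$ux=\ell(x)w\quad(x\in V),\qquad uy_1=\dots=uy_q=0.$$
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s$ be a basis of $V$. Let $Q\subset S^{\oplus s}\oplus R$ be generated by $(x_1,\dots,x_s,y_1,\dots,y_q)$, where $R$ is the direct sum of the modules containing the $y_i$. In the quotient category $Q$ projects onto $S^{\oplus s}$. Otherwise, by Lemma \ref{critical}(b), a nontrivial combination $\sum c_ix_i$ would generate a submodule of $S$ lying in $\sN_{d-1}$, which is impossible.

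In that category $S^{\oplus s}\oplus R$ is semisimple and $S^{\oplus s}$ is an isotypic component. It follows that $S^{\oplus s}/(Q\cap S^{\oplus s})\in\sN_{d-1}$. So
$$S'=\{w\in S\mid(\ell(x_1)w,\dots,\ell(x_s)w,0,\dots,0)\in Q\}$$
satisfies $S/S'\in\sN_{d-1}$, and $S'\neq0$.
\end{proof}

In a tensor power of $A$, let $\fd_{ij}$ be the ideal of the diagonal $x_i=x_j$. Put $\Delta=\prod_{i<j}\fd_{ij}\subset A^{\otimes r}$. For $\sigma\in\fS_r$ and $u_i\in U$, let $(u_1,\dots,u_r)_\sigma$ be the operator on an $r$-fold tensor product in which $u_i$ acts on the factor number $\sigma(i)$. We now show that, away from the diagonals, $U$ acts on the factors independently, up to symmetrization.

\begin{lemma}\label{separate}
Let $M_1,\dots,M_r\in\sC$ and $u_1,\dots,u_r\in U$. There is $k$ such that for every $F=\sum_\nu\xi_1^\nu\otimes\dots\otimes\xi^\nu_r\in\Delta^kL^{\otimes r}$ the operator
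$$\sum_{\sigma\in\fS_r}\sum_\nu(\xi_1^\nu u_1,\dots,\xi_r^\nu u_r)_\sigma$$
on $M_1\otimes\dots\otimes M_r$ is the action of an element of $U$.
\end{lemma}

\begin{proof}
By linearity we may assume that each $u_i$ is a product of elements of $L$. Let $\Theta$ be the set of positions in the word $\xi_1u_1\cdots\xi_ru_r$. It is divided into $r$ blocks $\xi_iu_i$. Inserting the letters of the $u_i$ into $F$ gives a tensor $\widetilde F\in L^{\otimes\Theta}$.

The image in $U$ of any $G\in L^{\otimes\Theta}$ acts as $\sum_\pi\rho_\pi(G)$. Here $\pi$ runs over all maps $\Theta\to\{1,\dots,r\}$, and in $\rho_\pi$ the letter in position $a$ acts on the factor number $\pi(a)$. The iterated actions $L^{\otimes s}\otimes M_i\to M_i$ are differential operators. By \eqref{cont} there is $N$ such that
\begin{equation}\label{kill}
\rho_\pi(\fd_{ab}^NL^{\otimes\Theta})=0\quad\text{whenever }\pi(a)=\pi(b).
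\end{equation}

Let $\fb_1$ be the product of the $\fd_{ab}^N$ over $a,b$ in different blocks. Let $\fb_2$ be the sum of the $\fd_{ab}^N$ over $a,b$ in the same block. The ideal $\Delta$, written in the first positions of the blocks, vanishes on $V(\fb_1+\fb_2)$. Choose $k$ with $\Delta^k\subset\fb_1+\fb_2$, and write $\widetilde F=G_1+G_2$ with $G_i\in\fb_iL^{\otimes\Theta}$.

By \eqref{kill}, $\rho_\pi(G_1)=0$ unless the $r$ blocks have disjoint images under $\pi$. In that case $\pi$ sends the $i$-th block to $\sigma(i)$ for some $\sigma\in\fS_r$, and $\rho_\pi(G_2)=0$ by \eqref{kill}. So $G_1$ acts as the required operator.
\end{proof}

We come to the main result of this section. The plan of descending to the diagonals by the Artin--Rees lemma is taken from \cite{FKK}.

\begin{theorem}\label{tensor}
Let $L$ be holonomic and let $\g\subset L$ be a Lie subalgebra of finite codimension. For all $M_1,\dots,M_r\in\sC$, the $\g$-module $M_1\otimes\dots\otimes M_r$ is Noetherian.
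\end{theorem}

\begin{proof}
By Lemma \ref{ideal}, $\g$ contains a holonomic Lie algebra $\fa L$. So it suffices to treat $\g=L$. Assume that all $M_i\ne0$ and put $d_i=d(M_i)$. We use induction on $\delta=\sum d_i$, for all holonomic $L$ at once. The case $\delta=0$ is clear.

If $d_i=0$, then $M_i$ is finite-dimensional. By \eqref{cont} it is killed by $\fa L$, where $\fa$ is a power of its annihilator in $A$. Replacing $L$ by $\fa L$, we may drop this factor. So let all $d_i\ge1$. The induction hypothesis implies:
\begin{equation}\label{IH}
N_1\otimes\dots\otimes N_q\text{ is Noetherian if }N_i\in\sN_{e_i}\text{ and }\textstyle\sum e_i<\delta.
\end{equation}

By \eqref{IH} and Lemma \ref{critical}(a), we need only consider $S=S_1\otimes\dots\otimes S_r$ where $S_i$ is $d_i$-critical. By \eqref{IH} again, we may replace each $S_i$ by a nonzero submodule. Two $d$-critical modules which are isomorphic in $\sN_d/\sN_{d-1}$ have isomorphic nonzero submodules. So we may assume that, whenever $d_i=d_j$, either $S_i=S_j$ or they are not isomorphic in that quotient. The group
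$$G=\{\sigma\in\fS_r\mid S_{\sigma(i)}=S_i\text{ for all }i\}$$
acts on $S$ by permuting the factors, and commutes with $L$.

Let $Q\subset S$ be a submodule. We must show that it is finitely generated. For $v\in S$ and $\ell=\ell_1\otimes\dots\otimes\ell_r$ with $\ell_i\in S_i^*$, put
$$c(v,\ell)=\sum_{\sigma\in G}\ell(\sigma^{-1}v)\,\sigma\in\C[G].$$
For $\tau\in G$ we have $c(v,\ell)\tau=c(v,\ell\circ\tau)$ and $\tau c(v,\ell)=c(\tau v,\ell)$. So the $c(v,\ell)$ with $v\in Q$ span a right ideal $e\C[G]$, where $e^2=e$. Choose finitely many pairs $(v,\ell)$ with $v\in Q$ whose elements $c(v,\ell)$ span it. Let $Q_0\subset Q$ be generated by these $v$.

\smallskip
{\bf Claim 1.} {\it $Q\subset eS$.}

For $v\in Q$ we have $c((1-e)v,\ell)=(1-e)c(v,\ell)=0$. The coefficient of the identity gives $\ell((1-e)v)=0$ for all $\ell$. Thus $v=ev$.

\smallskip
{\bf Claim 2.} {\it There are $T_i\in\sC$ with $d(T_i)\le d_i$, homomorphisms $\alpha_i\colon T_i\to S_i$ with cokernel in $\sN_{d_i-1}$, and $k\ge1$ such that
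$$e\,\alpha(\Delta^kT)\subset Q_0,\qquad\text{where }T=\textstyle\bigotimes T_i,\quad\alpha=\bigotimes\alpha_i.$$}

Choose finite-dimensional $V_i\subset S_i$, with $V_i=V_j$ if $S_i=S_j$, such that $\bigotimes V_i$ contains all the chosen $v$. Lemma \ref{density} gives nonzero submodules $S'_i\subset S_i$ with the following property. For each chosen $\ell$ and each $w_i\in S_i'$, there is $u_i\in U$ which acts on $V_i$ as $x\mapsto\ell_i(x)w_i$, and which kills $V_j$ whenever $S_j\ne S_i$ and $d_j\le d_i$.

Let $\widetilde S_i$ be the preimage of $S_i'$ in the module of $\sC$ of which $S_i$ is a subquotient. Put $T_i=T(\widetilde S_i)$ and let $\alpha_i$ be induced by \eqref{alpha}. Its image is $LS_i'$, so its cokernel lies in $\sN_{d_i-1}$ by Lemma \ref{coinv}.

Fix a chosen pair $(v,\ell)$ and elements $\widetilde w_i\in\widetilde S_i$ with images $w_i$. Take $u_i$ as above. If $\sigma\in G$, then
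$$(\xi_1u_1,\dots,\xi_ru_r)_\sigma\,v=\ell(\sigma^{-1}v)\,\sigma(\xi_1w_1\otimes\dots\otimes\xi_rw_r).$$
If $\sigma\notin G$, the left side is zero. Indeed, since $\sum d_{\sigma(i)}=\sum d_i$, there is $i$ with $S_{\sigma(i)}\ne S_i$ and $d_{\sigma(i)}\le d_i$. Lemma \ref{separate} passes to the subquotient $S$, and shows that for large $k$
\begin{equation}\label{inQ}
c(v,\ell)\sum_\nu\xi_1^\nu w_1\otimes\dots\otimes\xi_r^\nu w_r\in Uv
\quad\text{if}\quad\sum_\nu\xi_1^\nu\otimes\dots\otimes\xi_r^\nu\in\Delta^kL^{\otimes r}.
\end{equation}
Now let each $\widetilde w_i$ run over a finite set whose jets generate $J(\widetilde S_i)$. The images of the $A^{\otimes r}$-linear maps
$$L^{\otimes r}\to T,\qquad\textstyle\bigotimes\xi_i\mapsto\bigotimes(\xi_i\otimes j(\widetilde w_i))$$
span $T$. So \eqref{inQ} gives $c(v,\ell)\alpha(\Delta^kT)\subset Q_0$ for one $k$ and all chosen pairs. Since $e$ is a linear combination of these $c(v,\ell)$, Claim 2 follows.

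\smallskip
{\bf Claim 3.} {\it The module $S/\alpha(\Delta^kT)$ is Noetherian.}

The module $S/\alpha(T)$ is Noetherian by \eqref{IH}. By \eqref{AR}, $T/\Delta^kT$ is a subquotient of $\bigoplus_{i<j}T/\fd_{ij}^NT$ for large $N$. The summand $T/\fd_{ij}^NT$ is the tensor product of $T_i\boxtimes_NT_j$ with the remaining factors. The dimensions of their supports add up to at most $\delta-d_j$, so \eqref{IH} applies. This proves Claim 3.

\smallskip
By Claims 1 and 2, $Q/Q_0$ is a subquotient of $S/\alpha(\Delta^kT)$. It is finitely generated by Claim 3, and hence so is $Q$.
\end{proof}

\begin{corollary}\label{finite}
In the setting of Theorem \ref{tensor}, the ideals of $\g$ satisfy the ascending chain condition, and $H_p(\g)$, $H^p(\g)$ and $H_p(\g,M_1\otimes\dots\otimes M_r)$ are finite-dimensional for all $p$.
\end{corollary}

\begin{proof}
Ideals of $\g$ are $\g$-submodules of $L$. The space $H_p(\g,\bigotimes M_i)$ is a subquotient of the $\g$-module $L^{\otimes p}\otimes\bigotimes M_i$, and $\g$ acts trivially on it. A trivial Noetherian module is finite-dimensional. Finally take $r=0$, and use $H^p(\g)=H_p(\g)^*$.
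\end{proof}

For smooth $X$, $L=\Der(A)$ and modules of tensor fields, these are the two parts of the conjecture in \cite{FKK}. They follow over any field of characteristic zero. Indeed $X$, $\g$, the modules, and a sequence of vectors generating a strictly increasing chain would be defined over a countable subfield, and such a field embeds in $\C$.

\vskip5pt{\bf Example 1.} Some hypothesis on the singularities is needed. Let
$$B=\C[z,z^{-1},(z-1)^{-1}],\qquad A=B[x,y]/\langle xy(x-y)(x-zy)\rangle.$$
A derivation $\xi$ of $A$ preserves the four minimal primes. The first three give $\xi(x)\equiv bx$ and $\xi(y)\equiv by$ modulo $\langle x,y\rangle^2$, for some $b\in B$. The fourth then gives $\xi(z)\in\langle x,y\rangle$. So $\xi\mapsto b$ is a homomorphism to the abelian Lie algebra $B$. The fields $b(x\p_x+y\p_y)$ show that it is onto. Hence $H_1(\Der(A))$ is infinite-dimensional.

\section{Cohomology of Lie algebras of vector fields on curves}

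\subsection{The cocycles}
Let $C$ be a smooth affine curve, possibly disconnected. Let $\cO$, $W$ and $\Omega$ be its regular functions, vector fields and $1$-forms. Let $\g\subset W$ be a subalgebra of finite codimension, $D\subset C$ its set of common zeros, and $I\subset\cO$ the ideal of $D$.

The ideal $\fa$ of Lemma \ref{ideal} is $\g$-stable, since $\xi(f)\eta=[\xi,f\eta]-f[\xi,\eta]$. A vector field preserving an ideal of finite codimension vanishes at the zeros of that ideal. So $V(\fa)=D$, the set $D$ is finite, and for some $N\ge1$
$$I^NW\subset\g\subset IW.$$
Let $C_c^*(\g)=\bigcup_{k\ge N}C^*(\g/I^kW)$. Its cohomology $H^*_c(\g)$ is the continuous cohomology of the completion of $\g$ at $D$. It equals $\C$ if $D=\emptyset$.

As $C$ is affine, its tangent bundle has a connection $\nabla$. Put $\psi(\xi)=\nabla\xi\in\Omega\otimes_\cO W=\cO$. In a local coordinate, $\psi(f\p_z)=f'+\Gamma f$ for some function $\Gamma$. So $\psi$ is a $1$-cocycle of $W$ with values in $\cO$. Define
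$$\omega_2(\xi,\eta)=\psi(\xi)\,d\psi(\eta)-\psi(\eta)\,d\psi(\xi),\qquad
\omega_3(\xi,\eta,\zeta)=\sum_{\rm cyc}\iota_\xi\,\omega_2(\eta,\zeta).$$
These are the classical Gelfand--Fuchs cochains. Locally $\omega_3$ is the Wronskian of the three coefficients, so it maps $\Lambda^3\g$ to $I$. The form $\omega_2=\psi\cup d\psi$ is a $2$-cocycle with values in $\Omega$, on which $\xi$ acts as $d\iota_\xi$. This means that
\begin{equation}\label{descent}
\omega_2\circ\p=d\,\omega_3,
\end{equation}
where $\p$ is the Chevalley--Eilenberg boundary, $\p(\xi\wedge\eta\wedge\zeta)=\sum_{\rm cyc}[\xi,\eta]\wedge\zeta$.

We also have $\omega_3\circ\p=0$. Indeed, by \eqref{descent} its values are locally constant functions. The value at $x$ depends only on finite jets of the arguments at $x$. Keeping these jets, we can make the arguments vanish to high order at another point of the same component.

Thus each $1$-chain $\gamma$ in $C$ with boundary in $D$, and each point $x\in C$, give cocycles of $\g$:
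\begin{equation}\label{cocycles}
c_\gamma(\xi,\eta)=\int_\gamma\omega_2(\xi,\eta),\qquad\theta_x(\xi,\eta,\zeta)=\omega_3(\xi,\eta,\zeta)(x).
\end{equation}

Let $E$ be $\g$ placed in degree $1$. Let $E'$ be the chain complex $I\xrightarrow{d}\Omega$ placed in degrees $3$ and $2$. The graded symmetric coalgebras $K=\Sym E=(\Lambda\g,\p)$ and $K'=\Sym E'$ are differential graded coalgebras. We have just seen that $(\omega_3,\omega_2)$ is a chain map $K\to E'$. It extends uniquely to a morphism of differential graded coalgebras
$$\Phi\colon K\to K'.$$
Explicitly, $\Phi$ divides the arguments into pairs and triples in all possible ways, and applies $\omega_2$ and $\omega_3$ to them. Duals of complexes are taken degreewise, so that $K^*=C^*(\g)$.

\subsection{The diagonal filtration}
We adapt the diagonal filtration of Gelfand and Fuchs (see \cite{Fu}, and \cite{HK} for smooth varieties). Since $\g$ need not be an $\cO$-module, we first pinch $D$ to a point.

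Let $A_0=\C\oplus I^N$ be $I^N$ with a unit adjoined. It is a subalgebra of finite codimension in $\cO$ if $D\ne\emptyset$, and is isomorphic to $\C\times\cO$ otherwise. So $A_0$ is finitely generated, and $\g$, $I$, $\Omega$ are finitely generated $A_0$-modules. The scheme $X_0=\Spec A_0$ is the union of $C\setminus D$ and one point $o$.

The bracket, $d$, $\omega_2$ and $\omega_3$ are differential operators over tensor powers of $A_0$, of orders at most $1,1,3,3$. The differentials of $K$ and $K'$, and the map $\Phi$, are built from tensor products of these. So \eqref{cont} applies to them, the target being viewed as a module through a diagonal embedding. We state the following constructions for $K$; they apply equally to $K'$.

For a finitely generated $A_0^{\otimes j}$-module $M$ and a closed set $Y\subset X_0^j$ with ideal $I_Y$, let $\Gamma_Y\subset M^*$ consist of the functionals killing some $I_Y^kM$. Then
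\begin{equation}\label{supports}
\Gamma_{Y\cap Y'}=\Gamma_Y\cap\Gamma_{Y'},\qquad\Gamma_{Y\cup Y'}=\Gamma_Y+\Gamma_{Y'},
\end{equation}
the second equality by \eqref{AR}. Let $Y_p\subset X_0^j$ be the closed set of tuples with at most $p$ distinct coordinates other than $o$. Let $F_pK^*$ consist of the cochains which lie in $\Gamma_{Y_p}$ on every $E^{\otimes j}$. This is an increasing filtration by subcomplexes, preserved by $\Phi^*$ and by multiplication by $F_0$. Moreover $F_pK^*$ contains all cochains of degree $\le p$. For $K$ itself, $F_0K^*=C_c^*(\g)$.

Give $\g$, $I$, $\Omega$ the \emph{weights} $-1,0,1$. Let $M$ be a tensor product of $j\ge1$ of these, of total weight $w_0$. Put $M^{\ge w}=\fd^{\max(w-w_0,0)}M$, where $\fd$ now denotes the ideal of the small diagonal in $X_0^j$. This filters $K_+=\bigoplus_{j\ge1}\Sym^jE$. The four operators above raise the total weight by exactly $1,1,3,3$. So the differentials and $\Phi$ preserve this filtration. Their commutators with functions have lower order, so they induce $A_0$-linear maps on $\gr^wK_+$.

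Put $K_{(w)}=K_+/K_+^{\ge w+1}$ and let $p\ge1$. In each degree, $K_{(w)}^{\otimes p}$ is a finite sum of coinvariants, under permutation groups, of finitely generated modules supported on diagonal copies of $X_0^p$. Let $Z\subset X_0^p$ be the set where two coordinates agree or one is $o$. Give these modules the adic topology along $Z$. By \eqref{cont}, the differentials and $\Phi^{\otimes p}$ are continuous. For a linearly topologized space $V$, let $V^\natural$ be the quotient of $V^*$ by the continuous functionals. Define
$$Q_p(K)=\Big(\varinjlim_w\big(K_{(w)}^{\otimes p}\big)^\natural\Big)_{\fS_p}.$$

\begin{lemma}\label{graded}
For $p\ge1$ the iterated coproduct $K\to K\otimes K_+^{\otimes p}$ induces an isomorphism of complexes
$$F_0K^*\otimes Q_p(K)\simeq F_pK^*/F_{p-1}K^*.$$
The same holds for $K'$. These isomorphisms commute with $\Phi^*$ and with multiplication by $F_0$.
\end{lemma}

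\begin{proof}
Fix $j$ and $M=E^{\otimes j}$. Consider the maps $\pi\colon\{1,\dots,j\}\to\{0,\dots,p\}$ whose image contains $1,\dots,p$. Each gives a closed embedding
$$X_0^p\to X_0^j,\qquad(x_1,\dots,x_p)\mapsto(x_{\pi(1)},\dots,x_{\pi(j)}),\qquad x_0=o,$$
with image $Y_\pi$. The set $Y_p$ is the union of $Y_{p-1}$ and the $Y_\pi$. The intersection $Y_\pi\cap Y_{p-1}$ is the image of $Z$. The group $\fS_p$ acts freely on the maps $\pi$, and $Y_\pi\cap Y_{\pi'}\subset Y_{p-1}$ if $\pi,\pi'$ lie in different orbits. By \eqref{supports},
$$\Gamma_{Y_p}/\Gamma_{Y_{p-1}}=\Big(\bigoplus_\pi\Gamma_{Y_\pi}/\Gamma_{Y_\pi\cap Y_{p-1}}\Big)_{\fS_p}.$$
Put $M_i=E^{\otimes\pi^{-1}(i)}$. The quotients of $M_0$ by the powers of the ideal of $(o,\dots,o)$ are finite-dimensional. So the summand indexed by $\pi$ is
$$\Gamma_{\{(o,\dots,o)\}}(M_0^*)\otimes\varinjlim_k\Big(\bigotimes_{i=1}^pM_i/\fd^kM_i\Big)^\natural.$$
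Now take $\fS_j$-invariants and sum over $j$. The sum over $\pi$ is the shuffle sum which defines the iterated coproduct, and we obtain the stated isomorphism. The compatibilities hold because the coproduct is coassociative and commutes with the differentials and with $\Phi$.
\end{proof}

\begin{theorem}\label{curve}
Let $\g$ be a subalgebra of finite codimension in the Lie algebra of vector fields on a smooth affine curve $C$, and let $D$ be its set of common zeros. The inclusion $C_c^*(\g)\subset C^*(\g)$ and the cocycles \eqref{cocycles} induce an isomorphism of graded algebras
$$H_c^*(\g)\otimes\Sym H_1(C,D)\otimes\Lambda H_0(C,D)\xrightarrow{\ \sim\ }H^*(\g),$$
where $H_1(C,D)$ has degree $2$ and $H_0(C,D)$ has degree $3$.
\end{theorem}

\begin{proof}
By Grothendieck's algebraic de Rham theorem, $H_2(E')=H^1(C,D)$ and $H_3(E')=H^0(C,D)$. So $H^*(K'^*)$ is the free graded commutative algebra on $H_1(C,D)\oplus H_0(C,D)$, and $\Phi^*$ takes its generators to the classes of \eqref{cocycles}. We have to show that the morphism of differential graded algebras
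$$\Psi\colon C_c^*(\g)\otimes K'^*\to K^*,\qquad a\otimes b\mapsto a\,\Phi^*(b)$$
is a quasi-isomorphism.

\smallskip
{\bf Claim 1.} {\it The map $\gr^w\Phi\colon\gr^wK_+\to\gr^wK'_+$ is a quasi-isomorphism over $C\setminus D$.}

Let $\mathsf\Phi\colon\mathsf K_+\to\mathsf K'_+$ be our map in the special case $C=\mathbb A^1$, $\g=\C[z]\p_z$, $\Gamma=0$. Put $e_i=z^{i+1}\p_z$. As $e_0$ acts trivially on homology, the homology of $\mathsf K_+$ is that of its $e_0$-invariants. These are spanned by $e_0$, $e_{-1}\wedge e_1$ and $e_{-1}\wedge e_0\wedge e_1$, and the last spans the homology. The homology of $\mathsf K'_+$ is spanned by $1\in\C[z]$ in degree $3$. Since $\omega_3(e_{-1},e_0,e_1)=2$, the map $\mathsf\Phi$ is a quasi-isomorphism.

The action $\tau$ of $e_{-1}$ commutes with $\mathsf\Phi$ and with the differentials. It is surjective on $\mathsf K_+$ and $\mathsf K_+'$, because $\sum_a\p/\p z_a$ is surjective on $\C[z_1,\dots,z_j]$ for $j\ge1$. By the five lemma, the map of kernels $\mathsf K_+^\tau\to(\mathsf K'_+)^\tau$ is a quasi-isomorphism. These kernels consist of the tensors whose coefficients are polynomials in the differences $z_a-z_b$. They are graded by polynomial degree plus total weight.

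Return to $C$. Let $V\subset C\setminus D$ be an affine open set with an \'etale coordinate $z$. Over $V$, the module $\fd^k/\fd^{k+1}$ is $\cO(V)$ tensored with the homogeneous polynomials of degree $k$ in the $z_a-z_b$. The bracket, $d$ and $\omega_3$ are given by the same formulas as on $\mathbb A^1$. So is $\omega_2$, up to terms of order $\le2$, which induce zero on $\gr^w$. Thus over $V$ the map $\gr^w\Phi$ is $\cO(V)$ tensored with the $w$-th graded part of $\mathsf K_+^\tau\to(\mathsf K'_+)^\tau$. Claim 1 follows.

\smallskip
{\bf Claim 2.} {\it The map $Q_p(K')\to Q_p(K)$ is a quasi-isomorphism.}

On finitely generated modules with the adic topology along $Z$, the functor $\natural$ is exact by the Artin--Rees lemma. It kills the modules supported in $Z$. Taking coinvariants of a finite group is exact as well.

Filter the cone of $K_{(w)}^{\otimes p}\to(K'_{(w)})^{\otimes p}$ by the sum of the weights. This filtration is finite in each degree. Its factors are sums of cones of maps $\gr^{w_1}\Phi\otimes\dots\otimes\gr^{w_p}\Phi$. These are complexes of finitely generated $A_0^{\otimes p}$-modules with linear differentials. By Claim 1 they are exact over $(C\setminus D)^p$, so their homology is supported in $Z$. Hence they become acyclic after applying $\natural$, and so does the whole cone. Passing to the direct limit and to coinvariants proves Claim 2.

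\smallskip
{\bf Claim 3.} {\it The unit $\C\to F_0K'^*$ is a quasi-isomorphism.}

The complex $F_0K'^*$ is the direct limit over $k$ of the duals of the complexes $\Sym(I/I^{k+1}\xrightarrow{d}\Omega/I^k\Omega)$. Each of these maps $d$ is bijective.

\smallskip
Filter the source of $\Psi$ by $C_c^*(\g)\otimes F_pK'^*$, and put $Q_0=\C$. By Lemma \ref{graded}, $\gr_p\Psi$ is the tensor product of
$$C_c^*(\g)\otimes F_0K'^*\to C_c^*(\g)\qquad\text{and}\qquad Q_p(K')\to Q_p(K).$$
The first map is left inverse to $a\mapsto a\otimes1$, so it is a quasi-isomorphism by Claim 3. The second is one by Claim 2. The filtrations are finite in each degree, so $\Psi$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{singular}
\begin{itemize}
\item[(a).] Let $X=\Spec A$ be a reduced affine curve with singular set $\Sigma$. Then
$$H^*(\Der(A))\simeq H^*_c\Big(\prod_{x\in\Sigma}\Der(\widehat\cO_{X,x})\Big)\otimes\Sym H_1(X,\Sigma)\otimes\Lambda H_0(X,\Sigma),$$
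where $H_c^*$ is continuous cohomology.
\item[(b).] Let $\mathfrak h$ be any Lie algebra of regular vector fields on a connected smooth affine curve. Then all $H^p(\mathfrak h)$ are finite-dimensional. If $\dim\mathfrak h=\infty$, then $H^*(\mathfrak h)$ is given by Theorem \ref{curve} for a suitable curve.
\end{itemize}
\end{corollary}

\begin{proof}
(a). Let $C$ be the normalization of $X$ and $\fc\subset A$ the conductor. Derivations of $A$ preserve its minimal primes, and extend to the normalization by Seidenberg's theorem \cite{Se}. So $\g=\Der(A)$ satisfies $\fc W\subset\g\subset W$. Since $\g$ preserves $\fc$, its set of common zeros $D$ is the preimage of $\Sigma$. Thus $H_*(C,D)=H_*(X,\Sigma)$. Finally $\fc^{k+1}W\subset\fc^k\g\subset\fc^kW$. So the completion of $\g$ at $D$ is its $\fc$-adic completion, which is the product in the statement.

(b). By \cite[Theorem 1.1]{BI}, an infinite-dimensional $\mathfrak h$ embeds with finite codimension in the Lie algebra of vector fields on another smooth affine curve. Apply Corollary \ref{finite} and Theorem \ref{curve}.
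\end{proof}

\section{Cohomology and central extensions of $\mathcal R_m(P)$ and $\mathcal S_m(P)$}

Let $m\ge2$ and $P\ne0$. Let $\g$ be $\mathcal R_m(P)$ or $\mathcal S_m(P)$, and let $X$ be the corresponding curve, which is reduced. For $\mathcal R_m(P)$ put $\varepsilon=0$ and count only nonzero roots of $P$. For $\mathcal S_m(P)$ put $\varepsilon=1$ and count all roots.

Let $n$ be the number of distinct roots, and $s$ the number of multiple ones. Let $\nu$ be the number of roots of multiplicity exactly $2$ if $m=2$, and let $\nu=0$ if $m>2$. Let $b_0=0$ if $s>0$, and let $b_0$ be the number of connected components of $X$ if $s=0$. In the latter case $b_0=1$ if $n\ge1$, while $b_0=\gcd(m,l)$ if $n=0$ and $P=ct^l$. Finally put
$$h=s+\nu,\qquad b_1=b_0+n(m-1)+s-\varepsilon m.$$

\begin{theorem}\label{super}
For all $m\ge2$ and $P\ne0$, the algebra $H^*(\g)$ is free graded commutative on $h$ generators of degree $1$, $b_1$ generators of degree $2$ and $b_0$ generators of degree $3$. In particular
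$$\sum_p\dim H^p(\g)\,q^p=\frac{(1+q)^{h}(1+q^3)^{b_0}}{(1-q^2)^{b_1}}.$$
\end{theorem}

\begin{proof}
We evaluate the factors in Corollary \ref{singular}(a). The set $\Sigma$ consists of the $s$ points $(a,0)$ with $a$ a multiple root. The projection of $X$ to the $t$-line, punctured if $\varepsilon=0$, is finite, and is onto on each component. It has one point over each root and is an $m$-sheeted covering elsewhere. So $X$ is connected if $n\ge1$, and $\dim H_0(X,\Sigma)=b_0$ in all cases. The Euler characteristic is
$$\chi(X,\Sigma)=m(\varepsilon-n)+n-s,$$
which gives $\dim H_1(X,\Sigma)=b_1$.

Let $a$ be a root of multiplicity $k\ge2$. In a suitable formal coordinate $v$ at $a$ we have $P=v^k$. So the completed local ring is $\C[[v,u]]/\langle f\rangle$, with $f=u^m-v^k$. Put
$$\mathbf e=mv\p_v+ku\p_u,\qquad\mathbf h=mu^{m-1}\p_v+kv^{k-1}\p_u .$$
These generate its module of derivations. Indeed, suppose that a formal vector field $\xi$ satisfies $\xi(f)=gf$. Then $\xi-\frac g{mk}\mathbf e$ kills $f$. It is therefore a multiple of $\mathbf h$, as $u^{m-1},v^{k-1}$ is a regular sequence.

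We have $[\mathbf e,\mathbf h]=((m-1)(k-1)-1)\mathbf h$. Thus the Lie algebra of derivations is a product of finite-dimensional eigenspaces of $\operatorname{ad}\mathbf e$, with eigenvalues $\ge0$. The zero eigenspace is $\C\mathbf e$, unless $m=k=2$. In that case it is the abelian algebra $\C\mathbf e\oplus\C\mathbf h$.

The sum of the fields $\mathbf e$ over $\Sigma$ acts semisimply on continuous cochains and trivially on their cohomology. Its invariant cochains are $\Lambda\mathfrak t^*$, where $\mathfrak t$ is the sum of the zero eigenspaces. This Lie algebra is abelian of dimension $h$. So $H_c^*(\g)=\Lambda\mathfrak t^*$, and the theorem follows.
\end{proof}

Let $\chi_1,\dots,\chi_h$ be the characters of $\g$ given by a basis of $\mathfrak t^*$. Reading off degrees $1$ and $2$, we obtain the following.

\begin{corollary}\label{central}
We have $\dim\g/[\g,\g]=h$. So $\g$ is perfect, and has a universal central extension, if and only if $s=0$. In all cases
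$$\dim H^2(\g)=b_1+\binom h2.$$
A basis is given by the $\chi_i\wedge\chi_j$ with $i<j$, together with the cocycles $c_\gamma$ of \eqref{cocycles}, where $\gamma$ runs over a basis of $H_1(X,\Sigma)$.
\end{corollary}

For $s=0$ and $n\ge1$ this gives back the dimensions $1+n(m-1)$ and $(n-1)(m-1)$ of \cite{CGLZ}. If $\nabla$ is chosen so that $u^{m-1}\frac d{dt}$ is flat, then $\omega_2$ is twice the cocycle of that paper, modulo exact forms. For $s>0$ two further kinds of central extension can occur: products of characters, and integrals along paths which join branches at the singular points.

\vskip5pt{\bf Example 2.} For $\mathcal R_3((t-1)^2(t-2)^3)$ we have $h=2$, $b_0=0$ and $b_1=6$, so $\dim H^2=7$. For the nodal cubic, $\mathcal S_2(t^2(t+1))\simeq(z^2-1)\C[z]\p_z$ has $h=2$, $b_0=0$ and $b_1=1$. Its Betti numbers are $1,2,2,2,\dots$. They agree with Goncharova's Betti numbers of its degeneration $z^2\C[z]\p_z$ (see \cite{Fu}).

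\end{document}
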